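\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}

\begin{document}

\title{Nonexistence of Large Liquid Drops\\ Beyond the Inverse-Square Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the liquid drop functional in $\R^n$ with repulsive kernel $|x-y|^{-\alpha}$. In dimensions $n\ge4$, minimizers of large volume have been excluded only for $\alpha\le2$. We show that the exponent $2$ is not a threshold in any of these dimensions: large minimizers fail to exist for all $\alpha\le 2+1/(30\log n)$. The proof cuts a minimizer along the level sets of its own geodesic distance. As a consequence the least energy per unit volume is attained in this range, and the set of exponents in it for which all minimizers are balls is open. In four dimensions this gives the complete description of minimizers, at every volume, for an interval of exponents around $2$. The question for larger exponents remains open.
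\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Functional}

This article deals with the existence of minimizers for the nonlocal isoperimetric functional
\begin{equation}\label{def:E}
\E(\Om):=P(\Om)+D(\Om),\qquad D(\Om):=\frac12\int_\Om\int_\Om\frac{dx\,dy}{|x-y|^\alpha},
\end{equation}
among sets $\Om\subset\R^n$ of prescribed volume $V$. Here $P$ is the perimeter and $0<\alpha<n$. We write
\[
e(V):=\inf\{\E(\Om):|\Om|=V\}.
\]
The perimeter holds the set together, while the second term rewards breaking it up and moving the pieces apart. For small $V$ the perimeter prevails and the minimizer is a ball \cite{KM,BC,F5}. For large $V$ one expects every minimizing sequence to split, so that $e(V)$ is not attained.

\subsection{Fission of Large Drops}

For $n=3$ and $\alpha=1$, \eqref{def:E} is Gamow's model of the atomic nucleus, and nonexistence of minimizers expresses the fission of heavy nuclei (see \cite{CMT}). Let $V_*$ be the volume at which one ball has the same energy as two infinitely distant balls of half the volume. Frank \cite[Problems 2.1 and 2.2]{Frank} asks:
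\begin{itemize}
\item For which $n$ and $\alpha$ is the ball the minimizer up to $V_*$, with no minimizer beyond $V_*$?
\item Can minimizers of arbitrarily large volume exist when $\alpha>2$?
\end{itemize}

Nonexistence at large volume was proved for $\alpha<2$ by Kn\"upfer and Muratov \cite{KM}, independently in the Coulomb case by Lu and Otto \cite{LO}, and for $\alpha\le2$ by Frank and Nam \cite{FN}. The number $2$ enters as follows. The two halves of a thin wire of constant density have an interaction energy proportional to $\int^\infty r^{1-\alpha}\,dr$. If $\alpha\le2$ this diverges, and a long wire should always be cut. If $\alpha>2$, both the gain and the cost of a cut are finite, and the outcome depends on their actual values.

Recent preprints settle several cases. Chodosh and Gianocca \cite{CG} answered the first question for $(n,\alpha)=(3,1)$, Gao and Zhang \cite{GZ4} answered it for $(n,\alpha)=(4,2)$, and Deng and Luo \cite{DL} answered both questions for $n=3$ and all $\alpha$. For $n\ge4$ and $\alpha>2$ we know of no published or posted nonexistence result for \eqref{def:E}. Mazzoleni, Pratelli and Ruffini \cite{MPR} treat all exponents, but only among unions of lattice cubes.

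It is our purpose to cross the exponent $2$ in every dimension $n\ge4$. The results may be summarized as follows.
\begin{itemize}
\item There are no large minimizers for $\alpha\le2+\delta_n$, where
\[
\delta_n:=\frac1{30\log n}.
\]
\item Below $2+\delta_n$, a positive answer to the first question persists under small changes of $\alpha$. In $\R^4$ both questions are thereby answered for all $\alpha$ near $2$.
\end{itemize}
The interval gained is short, and for $\alpha>2+\delta_n$ we do not answer either question.

After fixing notation in Section~\ref{sec:not}, we rescale the energy and state the two theorems in Section~\ref{sec:res}. Section~\ref{sec:prev} lists the results that we quote. The proofs occupy Sections~\ref{sec:proof} and~\ref{sec:shape}, and Section~\ref{sec:disc} compares the method with earlier ones.

\section{Notation and two elementary facts}\label{sec:not}

Throughout, $n\ge4$ and $s:=n-\alpha$. The unit ball is $B$, its volume is $\omega$, and $S=\partial B$. We write $D_\alpha$ when the exponent varies. Under dilation by $\ell$, the terms $P$ and $D$ are multiplied by $\ell^{n-1}$ and $\ell^{n+s}$.

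The \emph{support} $K$ of $\Om$ is the closed set of points $x$ with $|\Om\cap B_r(x)|>0$ for all $r>0$. Sets are identified up to null sets, and we always take $\Om\subset K$.

\emph{Separation.} If $U$ and $U'$ are bounded, then translating $U'$ to infinity gives
\begin{equation}\label{sep}
e(|U|+|U'|)\le\E(U)+\E(U').
\end{equation}

\emph{Slicing.} Let $\Om$ be bounded and of finite perimeter. We call $\phi:\R^n\to\R$ \emph{admissible} if it is Lipschitz and $|\nabla\phi|\le1$ a.e.\ in $\Om$. For such $\phi$ set
\[
\Om_r:=\Om\cap\{\phi<r\},\qquad a(r):=\mathcal H^{n-1}\big(\Om^{(1)}\cap\{\phi=r\}\big),
\]
where $\Om^{(1)}$ is the set of points of density one. The formulas for the perimeter of an intersection and a difference, together with the coarea formula \cite[Chapters 16 and 18]{Maggi}, give
\begin{align}
P(\Om_r)+P(\Om\setminus\Om_r)&\le P(\Om)+2a(r)&&\text{for a.e. }r,\label{slice}\\
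\int_{r_1}^{r_2}a(r)\,dr&\le|\Om_{r_2}|-|\Om_{r_1}|&&\text{for }r_1<r_2.\label{coarea}
\end{align}

\section{Rescaling and Statements of the Results}\label{sec:res}

For $\gamma>0$ let
\[
\E_\gamma:=P+\gamma D.
\]
Since $\E(\ell\Om)=\ell^{n-1}\E_\gamma(\Om)$ with $\gamma=\ell^{s+1}$, the minimizers of $\E$ and of $\E_\gamma$ correspond under dilation. Inequality \eqref{sep} holds equally for $\E_\gamma$. Two half balls at infinite distance have less $\E_\gamma$-energy than $B$ precisely when
\begin{equation}\label{tstar}
\frac{\gamma D(B)}{P(B)}>t_*:=\frac{2^{1/n}-1}{1-2^{-s/n}}.
\end{equation}
Thus $V_*=\omega\,\big(t_*P(B)/D(B)\big)^{n/(s+1)}$.

\begin{theorem}\label{T1}
Let $n\ge4$.
\begin{itemize}
\item (Nonexistence) For every compact set $A\subset(0,2+\delta_n]$ there is $V_1<\infty$ such that $e(V)$ is not attained when $\alpha\in A$ and $V>V_1$.
\item (Optimal binding) For $0<\alpha\le2+\delta_n$, the infimum of $\E(\Om)/|\Om|$ over $0<|\Om|<\infty$ is attained.
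\end{itemize}
\end{theorem}

Let $\A_n$ be the set of exponents for which the ball is the only minimizer, up to translation, when $V\le V_*$, and no minimizer exists when $V>V_*$.

\begin{theorem}\label{T2}
For every $n\ge4$ the set $\A_n\cap(0,2+\delta_n)$ is open. In particular there is $\delta>0$ such that $(2-\delta,2+\delta)\subset\A_4$.
\end{theorem}

The last assertion uses the theorem of \cite{GZ4} that $2\in\A_4$, and the number $\delta$ is not explicit. Nothing else in this article depends on a preprint.

\begin{remark}\label{rem:scale}
{\bf Choice of the length scale.} For the proof of Theorem~\ref{T1} we fix $\gamma$ by
\begin{equation}\label{gamma}
s\,\gamma D(B)=P(B).
\end{equation}
Then $B$ has the least energy per unit volume among balls, and
\begin{equation}\label{b}
\E_\gamma(B)=\frac{n\omega}{b},\qquad\text{where}\quad b:=\frac s{s+1}.
\end{equation}
To compute $\gamma$, let $g(r)=|B\cap(B+re_1)|/\omega$. On $(0,2)$ the function $-g'$ is a probability density proportional to $(1-r^2/4)^{(n-1)/2}$. Its moments are
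\begin{equation}\label{N}
N_s:=-\int_0^2r^sg'(r)\,dr=\frac{2^s\,\Gamma(\frac{s+1}2)\,\Gamma(\frac n2+1)}{\sqrt\pi\;\Gamma(\frac{n+s}2+1)}.
\end{equation}
In polar coordinates, $2D(B)=n\omega^2\int_0^2g\,r^{s-1}\,dr=n\omega^2N_s/s$. Hence \eqref{gamma} reads
\begin{equation}\label{gammaN}
\gamma\,\omega=2/N_s.
\end{equation}
\end{remark}

\section{Previous results on minimizers}\label{sec:prev}

We rely on the following facts.

\begin{theorem}\label{T3}
Let $0<\alpha<n$.
\begin{enumerate}
\item Every minimizer is essentially bounded \cite{KM}.
\item If $e(V)<e(V')+e(V-V')$ for all $0<V'<V$, then $e(V)$ is attained \cite[Theorem 3.1 and Remark 3.7]{FL}.
\item For $V\le V_*$, $e(V)$ is attained \cite[Theorem 1]{FN}.
\item $2\in\A_4$ \cite[Theorem 1.1]{GZ4}.
\end{enumerate}
\end{theorem}

We also need two standard properties of almost minimizers of perimeter; see \cite[Chapters 21 and 26]{Maggi} and \cite{CL}.

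\begin{lemma}\label{lem:reg}
Let $\Om_k$ be sets of finite perimeter. Suppose that $P(\Om_k)\le P(F)+\Lambda|F\triangle\Om_k|$ whenever $F\triangle\Om_k$ is compactly contained in a ball of radius $1/2$.
\begin{enumerate}
\item There are $c,r_1>0$, depending only on $n$ and $\Lambda$, such that $|\Om_k\cap B_{r_1}(x)|\ge c$ for every $x$ in the support of $\Om_k$.
\item If the $\Om_k$ lie in a common ball and converge to $B$ in $L^1$, then for large $k$
\[
\Om_k=\{rx:x\in S,\ 0\le r<1+u_k(x)\},\qquad\text{with }\|u_k\|_{C^1(S)}\to0.
\]
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{T1}}\label{sec:proof}

We test a minimizer with two operations, cutting it and removing a piece. The first bounds its long-range interaction from above. The second bounds from below the volume carried along any path in it. For a large minimizer the two bounds are incompatible.

The first lemma is the argument of Frank, Killip and Nam \cite{FKN}, with hyperplanes replaced by arbitrary level sets.

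\begin{lemma}\label{lem:cut}
Let $\Om$ minimize $\E_\gamma$ at volume $V$, for any $\gamma>0$. Then its support $K$ is compact and connected, and for every admissible $\phi$
\begin{equation}\label{cut}
\gamma\int_\Om\int_\Om\frac{\big(\phi(x)-\phi(y)\big)_+}{|x-y|^\alpha}\,dy\,dx\le2V.
\end{equation}
\end{lemma}

\begin{proof}
Compactness is Theorem~\ref{T3}(1). For $U\subset\Om$, minimality and \eqref{sep} give $\E_\gamma(\Om)\le\E_\gamma(U)+\E_\gamma(\Om\setminus U)$, that is,
\begin{equation}\label{cut0}
\gamma\int_{\Om\setminus U}\int_U\frac{dy\,dx}{|x-y|^\alpha}\le P(U)+P(\Om\setminus U)-P(\Om).
\end{equation}
Suppose that $K$ is the union of two disjoint nonempty compact sets, and let $U$ be the part of $\Om$ in one of them. Then the right-hand side vanishes and the left-hand side is positive. So $K$ is connected.

Now take $U=\Om_r$ in \eqref{cut0}, use \eqref{slice}, and integrate over $r\in\R$. A pair $(x,y)$ contributes when $\phi(y)<r\le\phi(x)$, and $\int a\le V$ by \eqref{coarea}. This proves \eqref{cut}.
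\end{proof}

For the rest of this section $\gamma$ is given by \eqref{gamma}, $\Om$ minimizes $\E_\gamma$ at a volume $V>\omega$, and
\[
\eta:=\omega/V\in(0,1).
\]
The next lemma says that, as $\eta\to0$, the price of volume for $\Om$ is at most its price $n/b$ for the optimal ball. The precise constant matters, since it will be raised to the power $n$.

\begin{lemma}\label{lem:price}
For every $U\subset\Om$ with $|U|\le\omega$,
\begin{equation}\label{price}
P(\Om)-P(\Om\setminus U)\le\frac n{b_\eta}\,|U|,\qquad\text{where}\quad b_\eta:=b\,(1-\eta)^4.
\end{equation}
\end{lemma}

\begin{proof}
Write $P=P(\Om)$ and $W=\gamma D(\Om)$, and let $p=(n-1)/n$ and $q=(n+s)/n$. Both $p$ and $q$ lie in $(0,2)$.

First shrink $\Om$ to volume $V-\omega$ and add a unit ball at infinity. By \eqref{sep} and \eqref{b},
\[
P+W\le(1-\eta)^pP+(1-\eta)^qW+\frac{n\omega}b.
\]
For $0<\theta\le2$ we have $1-(1-\eta)^\theta=\int_0^\eta\theta(1-u)^{\theta-1}du\ge\theta\eta(1-\eta)$. Therefore
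\begin{equation}\label{mult}
pP+qW\le\frac{nV}{b(1-\eta)}.
\end{equation}

Next let $z=|U|/V\le\eta$, and dilate $\Om\setminus U$ to volume $V$. Since $D(\Om\setminus U)\le D(\Om)$,
\[
P+W\le(1-z)^{-p}P(\Om\setminus U)+(1-z)^{-q}W.
\]
Multiplying by $(1-z)^p\le1$ and rearranging, we find
\[
P-P(\Om\setminus U)\le\big(1-(1-z)^p\big)P+\big((1-z)^{-q}-1\big)W\le\frac{z\,(pP+qW)}{(1-\eta)^3},
\]
where the last step is the mean value theorem. Inserting \eqref{mult} gives \eqref{price}.
\end{proof}

We feed \eqref{price} into the classical differential inequality for density estimates, which was used for \eqref{def:E} in \cite{KM}.

\begin{lemma}\label{lem:dens}
Let $\phi$ be admissible, with $|\Om_r|>0$ for all $r>0$. Then
\begin{equation}\label{dens}
|\Om_r|\ge\mu(r):=\omega\,b_\eta^n\big(1-e^{-r/(2b_\eta)}\big)^n\qquad\text{for all }r>0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $R>0$. Since $\mu<\omega$, we may assume $|\Om_R|\le\omega$. Write $m(r)=|\Om_r|=\omega\rho(r)^n$. The function $\rho$ is positive and nondecreasing, and $a\le m'$ a.e.\ by \eqref{coarea}. For a.e.\ $r\in(0,R)$, the isoperimetric inequality, \eqref{slice} and \eqref{price} give
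\[
n\omega\rho^{n-1}\le P(\Om_r)\le\frac n{b_\eta}\,m+2m'=\frac{n\omega}{b_\eta}\rho^n+2n\omega\rho^{n-1}\rho'.
\]
Hence $\big(e^{r/(2b_\eta)}\rho\big)'\ge\frac12e^{r/(2b_\eta)}$ a.e. The increment of a nondecreasing function is at least the integral of its a.e.\ derivative, so integration over $(0,R)$ yields $\rho(R)\ge b_\eta(1-e^{-R/(2b_\eta)})$.
\end{proof}

We now combine the three lemmas. For an integer $J\ge1$ and $r>0$, define
\begin{equation}\label{Theta}
\Theta(\alpha,J,r):=\frac{b^n\big(1-e^{-r/(2b)}\big)^n\,r^{1-\alpha}}{N_s}\;\sum_{j=1}^J\frac{2j-1}{(2j+1)^\alpha}.
\end{equation}

\begin{proposition}\label{prop:main}
Let $0<\alpha<n$, and suppose that $\E_\gamma$ has a minimizer of volume $V>\omega$. Then for all $J$ and $r$
\begin{equation}\label{main}
\Big(1-\frac\omega V\big((2Jr)^n+4n\big)\Big)\,\Theta(\alpha,J,r)\le1.
\end{equation}
\end{proposition}

\begin{proof}
Let $0<\e<r$ and $O=\{x:\operatorname{dist}(x,K)<\e\}$. This set is open and, by Lemma~\ref{lem:cut}, connected. Let $d(x,y)$ be the infimum of the lengths of paths in $O$ from $x$ to $y$. Then $|x-y|\le d(x,y)$, with equality if the segment $[x,y]$ lies in $O$.

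For $z\in O$ the function $d(z,\cdot)$ is locally $1$-Lipschitz on $O$. Multiplying it by a cutoff in $C_c^\infty(O)$ that equals one near $K$, we obtain an admissible function with the same values on $\Om$. If $z\in K$, Lemma~\ref{lem:dens} applies to this function. Every $z\in O$ is at $d$-distance less than $\e$ from a point of $K$, and so
\begin{equation}\label{dens2}
|\{y\in\Om:d(z,y)<r\}|\ge\mu(r-\e)\qquad\text{for all }z\in O.
\end{equation}

Fix $o\in K$ and let $\phi=d(o,\cdot)$. Consider $x\in\Om$ with $\phi(x)\ge2Jr$, and a path in $O$ from $x$ to $o$ of length less than $\phi(x)+\e$. For $j=1,\dots,J$, choose a point $z_j$ on the path with $\phi(z_j)=\phi(x)-2jr$. The part of the path from $z_j$ to $o$ has length at least $\phi(z_j)$. Therefore $d(x,z_j)<2jr+\e$.

For $y$ in the set $U_j:=\{y\in\Om:d(z_j,y)<r\}$, the triangle inequality gives
\[
(2j-1)r<\phi(x)-\phi(y)<(2j+1)r,\qquad|x-y|<(2j+1)r+\e.
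\]
The first pair of inequalities shows that the $U_j$ are disjoint. By \eqref{dens2},
\begin{equation}\label{back}
\int_\Om\frac{\big(\phi(x)-\phi(y)\big)_+}{|x-y|^\alpha}\,dy\ge\mu(r-\e)\sum_{j=1}^J\frac{(2j-1)\,r}{\big((2j+1)r+\e\big)^\alpha}.
\end{equation}

The points with $\phi(x)<2Jr$ lie in $B_{2Jr}(o)$. Thus \eqref{back} holds on a subset of $\Om$ of volume at least $V\big(1-\eta(2Jr)^n\big)_+$. We integrate over this subset, apply \eqref{cut}, and let $\e\to0$:
\[
\big(1-\eta(2Jr)^n\big)_+\;\gamma\,\mu(r)\,r^{1-\alpha}\sum_{j=1}^J\frac{2j-1}{(2j+1)^\alpha}\le2.
\]
Since $b_\eta\le b$, we have $\mu(r)\ge(1-\eta)^{4n}\,\omega\,b^n(1-e^{-r/(2b)})^n$. With \eqref{gammaN} this gives
\[
\big(1-\eta(2Jr)^n\big)_+(1-\eta)^{4n}\,\Theta(\alpha,J,r)\le1,
\]
and \eqref{main} follows from Bernoulli's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We start with nonexistence. If $\Theta(\alpha,J,r)>1$ for some $J$ and $r$, then \eqref{main} bounds $V$. Both $\Theta$ and $\gamma$ are continuous in $\alpha$. The bound is therefore uniform near this exponent, also after undoing the rescaling. By compactness of $A$ it suffices to find such $J$ and $r$ for each $\alpha\in(0,2+\delta_n]$.

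For $\alpha\le2$ the series in \eqref{Theta} diverges, and any $r$ will do. So let $2<\alpha\le2+\delta_n$, and note that $\delta_n<1/40$. We choose
\[
r=2b\log(3n)
\]
and estimate the factors in \eqref{Theta} one at a time.
\begin{itemize}
\item We have $\big(1-e^{-r/(2b)}\big)^n=\big(1-\frac1{3n}\big)^n\ge\big(\frac{11}{12}\big)^4>0.7$.

\item We have $b\ge1-(n-1-\frac1{40})^{-1}$. For $c=\frac1{40}$ and $x\ge3$, the function
\[
x\log\Big(1-\frac1{x-c}\Big)=-\frac x{x-c}\sum_{k\ge1}\frac1{k(x-c)^{k-1}}
\]
is increasing. Hence $b^{n-1}\ge(79/119)^3>0.29$. Since $2\log(3n)<3.6\log n$,
\[
\frac{b^n}r=\frac{b^{n-1}}{2\log(3n)}>\frac{0.29}{3.6\log n}.
\]

\item Since $1<r<n^{3/2}$, we have $r^{2-\alpha}\ge n^{-3\delta_n/2}=e^{-1/20}>0.95$.

\item By \eqref{N} and the duplication formula, $N_{n-2}=\frac n{2(n-1)}\le\frac23$. By H\"older's inequality,
\[
N_s\le N_{n-2}^{\,s/(n-2)}\le(2/3)^{79/80}<0.68.
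\]

\item Writing $2j-1=(2j+1)-2$ and comparing the first resulting sum with an integral,
\[
\sum_{j\ge1}\frac{2j-1}{(2j+1)^{2+\delta_n}}\ge\frac{3^{-\delta_n}}{2\delta_n}-\Big(\frac{\pi^2}4-2\Big)\ge15\log n-\frac{\log3}2-\frac{\pi^2}4+2>15\log n-1.02.
\]
As $\log n>1.38$, there is $J=J(n)$ for which the sum in \eqref{Theta} exceeds $14\log n$.
\end{itemize}
Altogether,
\[
\Theta(\alpha,J,r)>\frac{0.7\cdot0.29\cdot0.95\cdot14}{0.68\cdot3.6}>1.1,
\]
which proves the first assertion.

For the second we follow Frank and Lieb \cite{FL}. By dilation $e$ is continuous, and by the isoperimetric inequality $e(V)/V\to\infty$ as $V\to0$. For $M>0$ let $V_M$ be the smallest minimum point of $e(V)/V$ on $(0,M]$. Then $e(V')+e(V_M-V')>e(V_M)$ for $0<V'<V_M$, so $e(V_M)$ is attained by Theorem~\ref{T3}(2). The first assertion gives $V_M\le V_1$ for every $M$. Hence the infimum of $e(V)/V$ over $(0,\infty)$ equals its minimum over $(0,V_1]$, and it is attained by a set.
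\end{proof}

\section{The shape of minimizers and the proof of Theorem \ref{T2}}\label{sec:shape}

Once the volume is bounded uniformly in $\alpha$, minimizers form a compact family, and it remains to exclude those close to a ball. This scheme is familiar from \cite{BC,F5}, and the expansion near the ball goes back to Fuglede \cite{Fuglede}.

Let $0<\alpha<2+\delta_n$, so that $\alpha<5/2<n-1$. By the Funk--Hecke formula (see e.g.\ \cite{F5}), the kernel $|x-y|^{-\alpha}$ acts on spherical harmonics of degree $l$ on $S$ as multiplication by a number $\kappa_l>0$, and
\begin{equation}\label{FH}
\frac{\kappa_{l+1}}{\kappa_l}=\frac{l+\alpha/2}{l+n-1-\alpha/2}.
\end{equation}
Let $v_\alpha(|x|)=\int_B|x-y|^{-\alpha}dy$.

\begin{lemma}\label{lem:spec}
We have $v_\alpha'(1)=-\kappa_1$. If $\beta\ge0$ and $\beta D(B)/P(B)\le t_*$, then
\begin{equation}\label{stab}
(l-1)(l+n-1)-\beta(\kappa_1-\kappa_l)\ge5-2\alpha>0\qquad\text{for all }l\ge2.
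\end{equation}
\end{lemma}

\begin{proof}
For $x\in S$ the divergence theorem gives
\[
v_\alpha'(1)=-\int_S\frac{x\cdot y}{|x-y|^\alpha}\,dy=-\kappa_1,\qquad
s\,v_\alpha(1)=\int_S\frac{1-x\cdot y}{|x-y|^\alpha}\,dy=\kappa_0-\kappa_1.
\]
Differentiating $D(\ell B)$ at $\ell=1$ gives $(n+s)D(B)=P(B)\,v_\alpha(1)$. By \eqref{FH}, the differences $\kappa_l-\kappa_{l+1}$ are positive, and
\[
\frac{\kappa_{l+1}-\kappa_{l+2}}{\kappa_l-\kappa_{l+1}}=\frac{l+\alpha/2}{l+n-\alpha/2}<1.
\]
Taking $l=0$, we find $\kappa_1-\kappa_2=\frac\alpha{n+s}(\kappa_0-\kappa_1)=\alpha sD(B)/P(B)$. Since the differences decrease,
\[
\beta(\kappa_1-\kappa_l)\le(l-1)\,\alpha\,s\,t_*.
\]
On $[0,1]$ we have $2^x-1\le x$ and $1-2^{-x}\ge x/2$, so $s\,t_*\le2$ by \eqref{tstar}. The left-hand side of \eqref{stab} is therefore at least $(l-1)(l+n-1-2\alpha)\ge5-2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
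By Theorem~\ref{T3}(3) and the definition of $V_*$, an exponent belongs to $\A_n$ if and only if every minimizer, of whatever volume, is a ball. Suppose that $\alpha\in\A_n\cap(0,2+\delta_n)$ is a limit of exponents $\alpha_k\notin\A_n$. For each $k$ there is then a minimizer which is not a ball, and by Theorem~\ref{T1} the volumes of these minimizers are bounded.

After rescaling and translation we obtain sets $\Om_k$, none of them a ball, with volume $\omega$ and barycenter $0$. They minimize $P+\beta_kD_{\alpha_k}$, and along a subsequence $\beta_k\to\beta\in[0,\infty)$. Below, constants are independent of $k$, and we pass to further subsequences freely.

\medskip
We first show that $\Om_k\to B$. Comparison with $B$ bounds $P(\Om_k)$. Let $F\triangle\Om_k$ be compactly contained in a ball of radius $1/2$, and assume $P(F)\le P(\Om_k)$. The potential of a set of volume at most $2\omega$ is uniformly bounded, so
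\[
|D_{\alpha_k}(F)-D_{\alpha_k}(\Om_k)|\le C|F\triangle\Om_k|.
\]
Dilating $F$ to volume $\omega$ changes its energy by at most $C|F\triangle\Om_k|$. By minimality, $P(\Om_k)\le P(F)+C|F\triangle\Om_k|$, and this is trivially true if $P(F)>P(\Om_k)$. Thus Lemma~\ref{lem:reg} applies.

The support of $\Om_k$ is connected by Lemma~\ref{lem:cut}, and by Lemma~\ref{lem:reg}(1) it contains the centers of at most $\omega/c$ disjoint balls of radius $r_1$. The diameters are therefore bounded, and the $\Om_k$ lie in a common ball. They converge in $L^1$ to a set $\Om_\infty$ of volume $\omega$ and barycenter $0$.

Since the kernels converge in $L^1_{\rm loc}$, we have $D_{\alpha_k}(\Om_k)\to D_\alpha(\Om_\infty)$. For any fixed competitor $F$, dominated convergence gives $D_{\alpha_k}(F)\to D_\alpha(F)$. By lower semicontinuity of the perimeter, $\Om_\infty$ minimizes $P+\beta D_\alpha$. Using $\alpha\in\A_n$ if $\beta>0$, and the isoperimetric inequality if $\beta=0$, we conclude that
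\begin{equation}\label{limit}
\Om_\infty=B\qquad\text{and}\qquad\beta D_\alpha(B)/P(B)\le t_*.
\end{equation}

\medskip
We next expand the energy. Let $u_k\not\equiv0$ be given by Lemma~\ref{lem:reg}(2), and set $\e_k=\|u_k\|_{L^2(S)}$ and $w_k=u_k/\e_k$. The constraints on volume and barycenter read
\begin{equation}\label{constr}
\int_Su_k=-\frac{n-1}2\,\e_k^2+o(\e_k^2),\qquad\int_Sx\,u_k=O(\e_k^2).
\end{equation}
Expanding $P(\Om_k)=\int_S(1+u_k)^{n-2}\sqrt{(1+u_k)^2+|\nabla u_k|^2}$ and using \eqref{constr}, we get
\begin{equation}\label{expP}
P(\Om_k)-P(B)=\frac12\int_S\big(|\nabla u_k|^2-(n-1)u_k^2\big)+o\big(\|u_k\|_{H^1(S)}^2\big).
\end{equation}

Let $f_k=\chi_{\Om_k}-\chi_B$, and extend $D_\alpha$ to functions and measures as a quadratic form. In Fourier variables,
\begin{equation}\label{fourier}
D_\alpha(f)=c_{n,\alpha}\int_{\R^n}|\xi|^{\alpha-n}|\hat f(\xi)|^2\,d\xi\ge0,
\end{equation}
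where $c_{n,\alpha}>0$ is continuous in $\alpha$. Since $\int f_k=0$,
\[
D_{\alpha_k}(\Om_k)-D_{\alpha_k}(B)=\int_S\int_1^{1+u_k}\big(v_{\alpha_k}(r)-v_{\alpha_k}(1)\big)r^{n-1}\,dr+D_{\alpha_k}(f_k).
\]
Because $\alpha+1<n$, the gradients of the kernels converge in $L^1_{\rm loc}$, so $v_{\alpha_k}\to v_\alpha$ in $C^1_{\rm loc}$. By Lemma~\ref{lem:spec} the first term on the right equals $-\frac12\kappa_1\e_k^2+o(\e_k^2)$.

The energy of $\Om_k$ does not exceed that of $B$. Dividing this inequality by $\e_k^2/2$ and using \eqref{expP}, we obtain
\begin{equation}\label{norm}
\int_S|\nabla w_k|^2-(n-1)-\beta_k\kappa_1+2\beta_kD_{\alpha_k}(f_k/\e_k)\le o\big(\|w_k\|_{H^1(S)}^2\big).
\end{equation}

\medskip
Finally we pass to the limit. By \eqref{fourier} and \eqref{norm}, $w_k$ is bounded in $H^1(S)$. It converges weakly in $H^1$ and strongly in $L^2$ to some $w$ with $\|w\|_{L^2}=1$. By \eqref{constr}, the expansion of $w$ in spherical harmonics has the form $w=\sum_{l\ge2}Y_l$, with $Y_l$ of degree $l$.

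For continuous $\psi$ we have $\int\psi f_k/\e_k\to\int_S\psi w$. The Fourier transforms of $f_k/\e_k$ thus converge pointwise to that of the measure $w\,d\mathcal H^{n-1}$ on $S$. By \eqref{fourier} and Fatou's lemma,
\[
\liminf_{k\to\infty}2D_{\alpha_k}(f_k/\e_k)\ge\sum_{l\ge2}\kappa_l\|Y_l\|_{L^2}^2.
\]
Since $l(l+n-2)-(n-1)=(l-1)(l+n-1)$, inequality \eqref{norm} gives
\[
\sum_{l\ge2}\Big[(l-1)(l+n-1)-\beta(\kappa_1-\kappa_l)\Big]\|Y_l\|_{L^2}^2\le0.
\]
By \eqref{limit} and Lemma~\ref{lem:spec} the sum is at least $5-2\alpha>0$. This contradiction proves openness. The statement for $n=4$ follows from Theorem~\ref{T3}(4).
\end{proof}

\section{Discussion and related work}\label{sec:disc}

The closest earlier argument is that of Frank and Nam \cite{FN}. They reach $\alpha=2$ by combining the plane cuts of \cite{FKN} with density estimates and connectedness, and Proposition~\ref{prop:main} rests on the same mechanism. For $\alpha\le2$ the constants play no role, since a series diverges. For $\alpha>2$ they decide the outcome, and two changes keep them under control.
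\begin{itemize}
\item We cut along the geodesic distance. Averaging over hyperplanes captures only a fraction of order $n^{-1/2}$ of the distance between two points. Along a shortest path in the drop, the geodesic distance captures all of it.
\item Lemma~\ref{lem:price} bounds the price of volume by that of the optimal ball, up to a factor tending to one. Losing a fixed factor here would cost an exponential in $n$ in \eqref{dens}.
\end{itemize}
The remaining factor $\log n$ is the radius at which the bound \eqref{dens} saturates. We have not optimized the constant $30$.

Theorem~\ref{T2} is a higher-dimensional counterpart of a result of Gao and Zhang \cite{GZ3}, who extended the three-dimensional classification of \cite{CG} to exponents near $1$. To do the same at $\alpha=2$ one needs a volume bound that is uniform on both sides of this exponent, and Theorem~\ref{T1} supplies it.

Proposition~\ref{prop:main} holds for every $\alpha\in(0,n)$, but it excludes large minimizers only where $\Theta>1$, and we have verified this only up to $2+\delta_n$. The results of \cite{DL} in three dimensions and of \cite{MPR} for unions of cubes suggest that nonexistence persists for all exponents. For $n\ge4$ and $2+\delta_n<\alpha<n$ we do not prove this.

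\begin{thebibliography}{99}
\small
\bibitem{BC} M.~Bonacini and R.~Cristoferi, Local and global minimality results for a nonlocal isoperimetric problem on $\R^N$, \emph{SIAM J. Math. Anal.} 46 (2014), 2310--2349.
\bibitem{CG} O.~Chodosh and M.~Gianocca, No compromise in the liquid drop model, arXiv:2608.11517.
\bibitem{CMT} R.~Choksi, C.~B.~Muratov and I.~Topaloglu, An old problem resurfaces nonlocally: Gamow's liquid drops inspire today's research and applications, \emph{Notices Amer. Math. Soc.} 64 (2017), 1275--1283.
\bibitem{CL} M.~Cicalese and G.~P.~Leonardi, A selection principle for the sharp quantitative isoperimetric inequality, \emph{Arch. Ration. Mech. Anal.} 206 (2012), 617--643.
\bibitem{DL} K.~Deng and S.~Luo, Classification of minimizers for the Riesz liquid drop model in dimension three, arXiv:2612.22534.
\bibitem{F5} A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot and M.~Morini, Isoperimetry and stability properties of balls with respect to nonlocal energies, \emph{Comm. Math. Phys.} 336 (2015), 441--507.
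\bibitem{Frank} R.~L.~Frank, Some minimization problems for mean field models with competing forces, in \emph{European Congress of Mathematics}, EMS Press, 2023.
\bibitem{FKN} R.~L.~Frank, R.~Killip and P.~T.~Nam, Nonexistence of large nuclei in the liquid drop model, \emph{Lett. Math. Phys.} 106 (2016), 1033--1036.
\bibitem{FL} R.~L.~Frank and E.~H.~Lieb, A compactness lemma and its application to the existence of minimizers for the liquid drop model, \emph{SIAM J. Math. Anal.} 47 (2015), 4436--4450.
\bibitem{FN} R.~L.~Frank and P.~T.~Nam, Existence and nonexistence in the liquid drop model, \emph{Calc. Var. Partial Differential Equations} 60 (2021), no.~223.
\bibitem{Fuglede} B.~Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$, \emph{Trans. Amer. Math. Soc.} 314 (1989), 619--638.
\bibitem{GZ3} Z.~Gao and C.~Zhang, The sharp mass threshold for the three-dimensional Riesz liquid-drop model near the Coulomb exponent, arXiv:2611.30329.
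\bibitem{GZ4} Z.~Gao and C.~Zhang, Classification of minimizers for the four-dimensional Newtonian liquid drop, arXiv:2612.28794.
\bibitem{KM} H.~Kn\"upfer and C.~B.~Muratov, On an isoperimetric problem with a competing nonlocal term II: The general case, \emph{Comm. Pure Appl. Math.} 67 (2014), 1974--1994.
\bibitem{LO} J.~Lu and F.~Otto, Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model, \emph{Comm. Pure Appl. Math.} 67 (2014), 1605--1617.
\bibitem{Maggi} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem{MPR} D.~Mazzoleni, A.~Pratelli and B.~Ruffini, Some remarks on nonexistence in the Gamow liquid drop model, arXiv:2610.16306.
\end{thebibliography}

\end{document}
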